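\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{Routing many demands in a small minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each of $h$ pairs of $k$-element vertex sets in an undirected graph can be joined by $k$ disjoint paths. How small a topological minor retains all of these connections? Chekuri and Chuzhoy asked this in 2015, singling out the case where $h$ is polylogarithmic in $k$. For two pairs, the answer is known to have order $k^2$. We prove that $2h^2k^2$ vertices suffice for all $h$ and $k$. This is optimal up to a constant factor for every fixed $h\ge 2$, and up to a polylogarithmic factor in the case singled out by Chekuri and Chuzhoy. The proof rests on a sharp inequality relating two chains of minimum separations, and it shows that greedy deletion of edges always finds a suitable minor.
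\end{abstract}

\maketitle

\section{Introduction}
Menger's theorem~\cite{menger} describes when two sets of vertices in a graph can be joined by disjoint paths, and the paths themselves form a very simple certificate. This paper concerns the size of a certificate for several such connections at once.

All our graphs are finite, simple and undirected. A \emph{demand} of \emph{size} $k\ge1$ is a pair $(S,T)$ of $k$-element sets of vertices, which we call \emph{terminals}. A \emph{routing} of this demand is a family of $k$ vertex-disjoint paths from $S$ to $T$, where paths with one vertex are allowed, and the demand is \emph{routable} if it has a routing. Different demands are routed independently, so they may share terminals, vertices and edges. By a \emph{topological minor} we mean a graph obtained from a subgraph containing all the terminals by suppressing non-terminal vertices of degree two. Let $f(h,k)$ be the least number such that any $h$ routable demands of size at most $k$, in any graph, remain routable in some topological minor with at most $f(h,k)$ vertices.

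With one demand, each path can be shortened to an edge, so $f(1,k)=2k$. With two, it is already unclear that any bound exists: two routings may meet and part arbitrarily often, and diverting one path along another may make it collide with a third. Chekuri and Chuzhoy~\cite{cc} proved that $f(2,k)=O(k^4)$ as a key step in their construction of treewidth sparsifiers. Xu and Han~\cite{xh}, working with a slightly different formulation, showed that two demands of sizes $k_1$ and $k_2$ need at most $2k_1k_2$ non-terminal vertices of degree at least three, and that this is sharp. Thus $f(2,k)$ has order $k^2$.

What happens for more demands? Chekuri and Chuzhoy~\cite{cc} asked for the growth of $f(h,k)$. With vertex-cut sparsifiers in mind, they drew particular attention to the case where $h$ is polylogarithmic in $k$. An induction of Xu and Han~\cite{xh} shows that $f(h,k)$ is finite, but as far as we know, its order of growth in $k$ has not been determined for any $h\ge3$. Polynomial bounds are known in two neighbouring settings. Kratsch and Wahlstr\"om~\cite{kw} preserve all minimum vertex cuts between sets of terminals in a graph with a cubic number of vertices, but their graph need not be a minor of the original one. Langberg, Sprintson and Bruck~\cite{lsb} showed that $h$ flows of value $k$ from a common source in an acyclic digraph can be chosen to merge at $O(h^2k^3)$ vertices, and that no bound in terms of $h$ and $k$ holds for general digraphs.

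We show that the quadratic behaviour of two demands persists for any number of them.

\begin{theorem}\label{main}
Let $G$ be a graph with routable demands of sizes $k_1,k_2,\dots,k_h$, and let $H$ be any minimal subgraph of $G$ in which they are all routable. Then
\begin{equation}\label{degrees}
\sum_{v:\,\deg_H(v)\ge3}\binom{\deg_H(v)-1}{2}\le 4\sum_{1\le i<j\le h}k_ik_j .
\end{equation}
Moreover, writing $K=k_1+\dots+k_h$, all the demands are routable in a topological minor of $G$ with at most $2K^2$ vertices and $3K^2$ edges. In particular, $f(h,k)\le 2h^2k^2$.
\end{theorem}

Disjoint grids show that $f(h,k)\ge\lfloor h/2\rfloor k^2$, even if arbitrary minors are permitted. Theorem~\ref{main} therefore gives $f(h,k)=\Theta(k^2)$ for every fixed $h\ge2$. When $h$ is polylogarithmic in $k$, it answers the question of Chekuri and Chuzhoy up to a polylogarithmic factor. We do not determine the dependence on $h$, where a factor of order $h$ separates the two bounds. Since the theorem applies to every minimal subgraph, the minor can be found in polynomial time by deleting edges for as long as all the demands stay routable.

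Section~\ref{s:proof} contains the proof of Theorem~\ref{main}. In Section~\ref{s:conc}, we give the lower bound, an application to network design, and a conjecture about the dependence on $h$.

\section{Proof of the main result}\label{s:proof}
We write $[n]=\{1,2,\dots,n\}$. An edge is \emph{critical} for a routable demand if every routing of that demand uses it. Given two routable demands, a \emph{fork} is a pair of edges with a common end, one critical for the first demand but not the second, and the other critical for the second demand but not the first. Most of our work goes into the following estimate, which needs no minimality assumption on the graph.

\begin{proposition}\label{forks}
Two routable demands of sizes $k$ and $\ell$ have at most $4k\ell$ forks.
\end{proposition}

Let us first explain the plan. It is tempting to simplify the routings two at a time using the known bounds for $h=2$, but a rerouting that helps one pair of demands may harm another. Critical edges avoid this difficulty, because they do not depend on a choice of routing. To count forks, we sweep across the graph once for each demand, along a chain of minimum separations. Such chains are a standard tool; see Picard and Queyranne~\cite{pq} for the lattice of minimum cuts, and Chen and Whittle~\cite{cw} for a related problem about two connectivities in a matroid. We attach two integers to each pair of positions of the sweeps. Both are monotone in each position, and every fork forces one of them to change while the other stays fixed. Their limited range then bounds the number of forks. One of these integers comes from running the second sweep backwards, which is where we need the graph to be undirected.

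Subdivide every edge of the given graph once, call the new vertex the \emph{midpoint} of that edge, and let $\Gamma$ be the resulting graph. This does not affect routability, and no midpoint is a terminal. It is convenient to encode a \emph{separation} of $\Gamma$ as a function
\[
\sigma\colon V(\Gamma)\to\{-1,0,1\}
\]
such that no vertex of value $1$ is adjacent to a vertex of value $-1$. Its \emph{order} $|\sigma|$ is the number of its zeros. We compare separations pointwise. If $\sigma$ and $\rho$ are separations, then so are $-\sigma$, the pointwise minimum $\sigma\wedge\rho$ and the pointwise maximum $\sigma\vee\rho$. Counting vertex by vertex gives
\begin{equation}\label{modular}
|\sigma\wedge\rho|+|\sigma\vee\rho|=|\sigma|+|\rho|.
\end{equation}

Fix a routable demand $(S,T)$ of size $k$. An \emph{$(S,T)$-separation} is a separation that is non-negative on $S$ and non-positive on $T$. It has a zero on every path from $S$ to $T$, so its order is at least $k$. We call it \emph{tight} if its order is exactly $k$. A tight separation has exactly one zero on each path of any routing, and no other zeros. By~\eqref{modular}, the tight separations are closed under $\wedge$ and $\vee$. The least of them is $0$ on $S$ and $-1$ elsewhere, and the greatest is $0$ on $T$ and $1$ elsewhere.

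An edge with midpoint $x$ is critical if and only if some tight separation vanishes at $x$. Indeed, every routing passes through all the zeros of a tight separation. Conversely, if the edge is critical, then by Menger's theorem there is a set $Z$ of at most $k$ vertices that contains $x$ and meets every path from $S$ to $T$. Give the value $0$ to the vertices of $Z$, the value $1$ to those reachable from $S\setminus Z$ in $\Gamma-Z$, and the value $-1$ to the rest. This is a tight separation.

Our first lemma provides a sweep that deals with each end of each critical edge in a separate step.

\begin{lemma}\label{sweep}
There is a chain $\sigma_0<\sigma_1<\dots<\sigma_p$ of tight separations with the following property. If $x$ is the midpoint of a critical edge and $v$ is an end of that edge, then there is an $s\in[p]$ such that $\sigma_{s-1}$ and $\sigma_s$ differ only at $v$ and $x$, and their values at $(v,x)$ change either from $(0,-1)$ to $(1,0)$ or from $(-1,0)$ to $(0,1)$.
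\end{lemma}

We say that the edge \emph{leaves} $v$ at time $s$ in the first case, and \emph{enters} $v$ at time $s$ in the second.

\begin{proof}
Take any maximal chain of tight separations. Let $x$ be the midpoint of a critical edge, so that $\sigma_0(x)=-1$ and $\sigma_p(x)=1$, and let $\tau$ be a tight separation vanishing at $x$. If $\sigma_{s-1}(x)=-1$ and $\sigma_s(x)=1$ for some $s$, then the tight separation $(\tau\vee\sigma_{s-1})\wedge\sigma_s$ vanishes at $x$ and lies strictly between $\sigma_{s-1}$ and $\sigma_s$. This contradicts maximality, so some member of the chain vanishes at $x$.

Fix a routing, and let $u,x,w$ be consecutive vertices of one of its paths, in order from $S$ to $T$. A tight separation vanishing at $x$ has no other zero on this path, so it takes the value $1$ at $u$ and $-1$ at $w$.

Let $s$ be the least index with $\sigma_s(x)=0$. Then $\sigma_{s-1}(x)=-1$, and hence $\sigma_{s-1}(u)\le0$. Decrease $\sigma_s$ by one at both $u$ and $x$. Since the only neighbours of $x$ are $u$ and $w$, the result is a tight separation. It is at least $\sigma_{s-1}$ and less than $\sigma_s$, so it equals $\sigma_{s-1}$ by maximality. Thus the edge leaves $u$ at time $s$.

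Similarly, let $s$ be the greatest index with $\sigma_s(x)=0$. Increasing $\sigma_s$ by one at both $x$ and $w$ must give $\sigma_{s+1}$, so the edge enters $w$ at time $s+1$.
\end{proof}

Our second lemma describes how a sweep interacts with an arbitrary separation.

\begin{lemma}\label{monotone}
Let $\sigma\le\sigma'$ be tight separations, and let $\rho$ be any separation. Then $|\sigma\wedge\rho|\le|\sigma'\wedge\rho|$. If equality holds, then $\sigma(x)=\sigma'(x)$ whenever $x$ is the midpoint of a non-critical edge and $\rho(x)=0$.
\end{lemma}

\begin{proof}
The separation $\tau=\sigma\vee(\sigma'\wedge\rho)$ lies between $\sigma$ and $\sigma'$, so it is an $(S,T)$-separation. Applying~\eqref{modular} to $\sigma$ and $\sigma'\wedge\rho$ gives
\[
|\sigma'\wedge\rho|-|\sigma\wedge\rho|=|\tau|-k\ge0.
\]
Suppose that equality holds, so that $\tau$ is tight, and let $x$ be as in the statement. None of $\sigma$, $\sigma'$ and $\tau$ vanishes at $x$. If $\sigma(x)\ne\sigma'(x)$, then $\sigma(x)=-1$ and $\sigma'(x)=1$, which gives $\tau(x)=\rho(x)=0$, a contradiction.
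\end{proof}

\begin{proof}[Proof of Proposition~\ref{forks}]
Let $\sigma_0<\dots<\sigma_p$ and $\rho_0<\dots<\rho_q$ be chains given by Lemma~\ref{sweep} for the first and second demands respectively. Call a fork \emph{aligned} if its two edges both leave their common end or both enter it, each with respect to the demand for which it is critical.

Exchanging the two sets of the second demand does not change its critical edges. The chain $-\rho_q<\dots<-\rho_0$ satisfies Lemma~\ref{sweep} for this reversed demand, with leaving and entering interchanged. It therefore suffices to show that there are at most $2k\ell$ aligned forks.

For $0\le s\le p$ and $0\le t\le q$, put
\[
F(s,t)=|\sigma_s\wedge\rho_t|\qquad\text{and}\qquad D(s,t)=|\sigma_s\wedge(-\rho_t)|.
\]
Applying Lemma~\ref{monotone} to the first demand, the second demand and the reversed second demand gives the following facts.
\begin{enumerate}
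\item[(a)] $F$ is non-decreasing in both $s$ and $t$, while $D$ is non-decreasing in $s$ and non-increasing in $t$.
\item[(b)] Let $y$ be the midpoint of an edge that is not critical for the first demand. If $\rho_t(y)=0$ and $D(s,t)=D(s',t)$, then $\sigma_s(y)=\sigma_{s'}(y)$.
\item[(c)] Let $x$ be the midpoint of an edge that is not critical for the second demand. If $\sigma_s(x)=0$ and $D(s,t)=D(s,t')$, then $\rho_t(x)=\rho_{t'}(x)$.
\end{enumerate}

We first bound the variation of $F$ on a level set of $D$. Call $(\sigma_s(z),\rho_t(z))$ the \emph{state} of a vertex $z$ at $(s,t)$, and let $n_{i,j}$ be the number of vertices in state $(i,j)$. Then
\begin{equation}\label{states}
F=n_{0,0}+n_{0,1}+n_{1,0}\qquad\text{and}\qquad D=n_{0,0}+n_{0,-1}+n_{1,0}.
\end{equation}
Setting $a=n_{0,1}+n_{0,0}/2$ and $b=n_{1,0}+n_{0,0}/2$, we have
\[
0\le a\le k,\qquad 0\le b\le\ell,\qquad F=a+b\qquad\text{and}\qquad D=k-a+b.
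\]
For an integer $c$, let $N(c)$ be the number of pairs $(i,j)\in[k]\times[\ell]$ with $j-i=c-k$. At any point where $D=c$, we have $F=2a+c-k$ and
\[
\max\{0,k-c\}\le a\le\min\{k,k+\ell-c\}.
\]
This interval has length $N(c)$. Hence any two values of $F$ on the set where $D=c$ differ by at most $2N(c)$.

Now consider an aligned fork with common end $v$. Let $x$ and $y$ be the midpoints of its edges that are critical for the first and second demands respectively, and let $s$ and $t$ be the times at which these edges leave or enter $v$. Define the \emph{level} of the fork to be $D(s,t-1)$. Since $\sum_cN(c)=k\ell$, it is enough to show that at most $2N(c)$ aligned forks have level $c$.

Fix a level $c$ that occurs, and let $U$ be the set of points where $D\le c$. By~(a), $U$ is closed under decreasing the first coordinate and increasing the second. Let $0,1,\dots,r$ be the first coordinates that occur in $U$. For $0\le i\le r$, let $m(i)$ be the least $j$ with $(i,j)\in U$, and put $m(r+1)=q$. The function $m$ is non-decreasing. Let $P$ be the lattice path that starts at $(0,m(0))$ and, for $i=0,1,\dots,r$ in turn, climbs from $(i,m(i))$ to $(i,m(i+1))$ and then takes one step to the right if $i<r$.

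We shall assign to each aligned fork of level $c$ a step of $P$ along which $F$ increases by one and at both ends of which $D=c$. Keep the notation $v,x,y,s,t$ from above.

Suppose first that both edges leave $v$. Since $(s,t-1)\in U$, we have $s\le r$, and $t'=m(s)$ is at most $t-1$. By~(a),
\[
c=D(s,t-1)\le D(s,t')\le c.
\]
As $\rho_t(v)=1$ and no member of the second chain vanishes at $x$, we have $\rho_t(x)=1$. The separations $\rho_{t-1}$ and $\rho_t$ differ only at $v$ and $y$, so $\rho_{t-1}(x)=1$ too. Since $\sigma_s(x)=0$, it follows from~(c) that $\rho_{t'}(x)=1$. On the other hand, $\rho_{t'}(y)\le\rho_{t-1}(y)=-1$. The vertex $v$ is adjacent to both $x$ and $y$, so $\rho_{t'}(v)=0$.

Assign to this fork the horizontal step of $P$ from $(s-1,t')$ to $(s,t')$. Along this step, the state of $v$ changes from $(0,0)$ to $(1,0)$, the state of $x$ changes from $(-1,1)$ to $(0,1)$, and no other state changes. By~\eqref{states}, $F$ increases by one and $D$ equals $c$ at both ends.

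Suppose next that both edges enter $v$. Let $s'$ be the greatest index with $(s',t-1)\in U$. Then $s'\ge s$, and by~(a),
\[
c=D(s,t-1)\le D(s',t-1)\le c.
\]
As $\sigma_{s-1}(v)=-1$ and no member of the first chain vanishes at $y$, we have $\sigma_{s-1}(y)=-1$, and hence $\sigma_s(y)=-1$. Since $\rho_{t-1}(y)=0$, it follows from~(b) that $\sigma_{s'}(y)=-1$. We also have $\sigma_{s'}(x)\ge\sigma_s(x)=1$, so $\sigma_{s'}(v)=0$.

Assign to this fork the vertical step from $(s',t-1)$ to $(s',t)$, which belongs to $P$ because $m(s')\le t-1<m(s'+1)$. Along this step, the state of $v$ changes from $(0,-1)$ to $(0,0)$, the state of $y$ changes from $(-1,0)$ to $(-1,1)$, and no other state changes. Again, $F$ increases by one and $D$ equals $c$ at both ends.

No step is assigned to two forks. Indeed, an assigned horizontal step determines $s$, and hence $v$ and $x$. Then $t$ is the unique time at which the second chain passes from $0$ to $1$ at $v$, and this determines $y$. Likewise, an assigned vertical step determines $t$, $v$ and $y$. Then $s$ is the unique time at which the first chain passes from $-1$ to $0$ at $v$, and this determines $x$.

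By~(a), $F$ never decreases along $P$. The number of aligned forks of level $c$ is therefore at most the increase in $F$ from the start of the first assigned step to the end of the last. Both of these points have $D=c$, so the increase is at most $2N(c)$, as required.
\end{proof}

It remains to see that each vertex of high degree in a minimal subgraph produces many forks.

\begin{proof}[Proof of Theorem~\ref{main}]
For an edge $e$ of $H$, let $I(e)\subseteq[h]$ index the demands for which $e$ is critical in $H$. By minimality, $I(e)$ is non-empty.

Let $v$ be a vertex of degree $d\ge3$. A routing uses at most two edges at $v$, so each index lies in $I(e)$ for at most two such edges. It follows that for each edge $e$ at $v$, there is at most one other edge $e'$ at $v$ with $I(e)\subseteq I(e')$. There are thus at most $d$ ordered pairs $(e,e')$ of this kind. If $I(e)$ is inclusion-maximal among the sets at $v$, then either $e$ begins no such pair, or it begins one whose reverse is also counted. Hence at most $d-1$ unordered pairs of edges at $v$ have comparable sets, and at least
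\[
\binom d2-(d-1)=\binom{d-1}2
\]
have incomparable sets.

If $I(e)$ and $I(e')$ are incomparable, choose $i\in I(e)\setminus I(e')$ and $j\in I(e')\setminus I(e)$. Then $\{e,e'\}$ is a fork of the $i$th and $j$th demands. Applying Proposition~\ref{forks} in $H$ to every pair of demands proves~\eqref{degrees}.

By minimality, $H$ is a union of paths between terminals, so all its non-terminal vertices have degree at least two. Suppress those of degree two, discarding any loops and repeated edges. All the demands remain routable in the resulting topological minor $H'$. There are at most $2K$ terminals, and every other vertex of $H'$ contributes at least one to the left-hand side of~\eqref{degrees}. Therefore
\[
|V(H')|\le 2K+4\sum_{i<j}k_ik_j\le2K^2.
\]
Finally, since $d-2\le\binom{d-1}2$ for $d\ge3$, summing degrees gives
\[
|E(H')|\le|V(H')|+2\sum_{i<j}k_ik_j\le3K^2.\qedhere
\]
\end{proof}

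\section{Conclusion}\label{s:conc}
The usual grid example shows how close our estimates are to the truth. Take a grid with $k$ rows and $\ell$ columns, and extend each row and each column by a pendant vertex at both ends. The first demand joins the left ends of the rows to their right ends, and the second joins the top ends of the columns to their bottom ends. The critical edges of the first demand are exactly the horizontal edges, and those of the second are exactly the vertical edges. There are $4k\ell$ forks, so Proposition~\ref{forks} is sharp for all $k$ and $\ell$.

Any minor of this graph that keeps the terminals as distinct vertices can be drawn in a disc with the terminals on the boundary in their original order. If both demands are routable in the minor, then each of the $k$ paths of the first routing meets each of the $\ell$ paths of the second, and different pairs of paths meet at different vertices. The minor therefore has at least $k\ell$ vertices. Taking $\lfloor h/2\rfloor$ disjoint copies with $\ell=k$, we obtain
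\[
\lfloor h/2\rfloor k^2\le f(h,k)\le2h^2k^2.
\]

Theorem~\ref{main} also applies to survivable network design. Suppose that $H$ is minimal subject to containing $r_i\ge1$ internally disjoint paths between distinct vertices $s_i$ and $t_i$ for each $i\in[h]$, and put $R=r_1+\dots+r_h$. We claim that $H$ has $O(R^2)$ vertices of degree at least three. Subdivide every edge once, which preserves minimality, and fix the required paths. Let $S_i$ consist of $s_i$, $t_i$ and the second vertices of the $r_i$ paths, and let $T_i$ consist of $s_i$, $t_i$ and their penultimate vertices. The demand $(S_i,T_i)$ is routable, and $s_i$ and $t_i$ form one-vertex paths in every routing of it. A minimal subgraph routing these demands, together with the at most $2R$ first and last edges of the fixed paths, therefore meets all the original requirements, and so is the whole graph. By~\eqref{degrees}, the number of vertices of degree at least three is at most
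\[
4\sum_{i<j}(r_i+2)(r_j+2)+4R\le18R^2+4R.
\]

The main question left open is the dependence of $f(h,k)$ on $h$. Our proof allows every pair of demands to create a grid of its own. However, every edge of a minimal subgraph lies in a cut of size at most $k$ in the whole subgraph, and it seems unlikely that so many grids can coexist with so many small cuts. We expect the lower bound to have the correct order.

\begin{conjecture}
There is an absolute constant $C$ such that $f(h,k)\le Chk^2$ for all $h,k\ge1$.
\end{conjecture}

The conjecture holds when $k=1$, since a minimal subgraph is then a forest whose leaves are terminals. Theorem~\ref{main} gives a bound of the conjectured order whenever $h$ is bounded.

\begin{thebibliography}{9}

\bibitem{cc}
C.~Chekuri and J.~Chuzhoy, \emph{Degree-3 treewidth sparsifiers}, Proceedings of the Twenty-Sixth Annual ACM--SIAM Symposium on Discrete Algorithms, SIAM, 2015, pp.~242--255.

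\bibitem{cw}
R.~Chen and G.~Whittle, \emph{Intertwining connectivity in matroids}, SIAM J. Discrete Math. \textbf{28} (2014), 1402--1404.

\bibitem{kw}
S.~Kratsch and M.~Wahlstr\"om, \emph{Representative sets and irrelevant vertices: new tools for kernelization}, J. ACM \textbf{67} (2020), Art.~16.

\bibitem{lsb}
M.~Langberg, A.~Sprintson, and J.~Bruck, \emph{The encoding complexity of network coding}, IEEE Trans. Inform. Theory \textbf{52} (2006), 2386--2397.

\bibitem{menger}
K.~Menger, \emph{Zur allgemeinen Kurventheorie}, Fund. Math. \textbf{10} (1927), 96--115.

\bibitem{pq}
J.-C. Picard and M.~Queyranne, \emph{On the structure of all minimum cuts in a network and applications}, Math. Programming Stud. \textbf{13} (1980), 8--16.

\bibitem{xh}
L.~Xu and G.~Han, \emph{The minimum number of hubs in networks}, arXiv preprint, 2013.

\end{thebibliography}

\end{document}
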